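\documentclass[10pt]{amsart}
\usepackage{palatino, amssymb, amsfonts, amsmath}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\Sa}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\piorb}{\pi_1^{\mathrm{orb}}}

\numberwithin{equation}{section}

\begin{document}

\title{KZ functors and Hecke algebras of Calabi-Yau orbifolds.}
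\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The KZ functor for the Cherednik algebra of a complex orbifold takes values in modules over Etingof's Hecke algebra. We prove a Cheeger-Gromoll theorem for these algebras. If the orbifold is compact K\"ahler and its first Chern class is zero or semipositive, then for all values of the parameters, and over any ring, the Hecke algebra grows no faster than the orbifold fundamental group. In particular it is a finite module when that group is finite, a statement which fails for general projective orbifolds. We deduce finiteness theorems for local systems and for simple modules over sheaves of Cherednik algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The starting point for this paper is the local nature of the Hecke relation. A module in category $\mathcal O$ for a rational Cherednik algebra gives a representation of a braid group, and by \cite{GGOR} this representation factors through a Hecke algebra. In \cite{McG}, where the KZ functor of type $A$ is placed in a family of microlocal functors, McGerty reproves this by restricting to a slice to a single reflection hyperplane. The relation is thus a phenomenon of codimension one, and it persists when the vector space is replaced by any complex manifold with a finite group action. In that generality Etingof \cite{Et} has constructed a sheaf of Cherednik algebras, a KZ functor, and a Hecke algebra $\HH$ which receives it. The algebra $\HH$ makes sense for any complex orbifold $\X$. It is the group algebra of the \emph{braid group} $\B$, the fundamental group of the locus with trivial isotropy, modulo a polynomial relation of degree $n$ on each loop around a divisor with isotropy of order $n$.

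What a local argument cannot reveal is how strongly these relations constrain the monodromy, that is, how large $\HH$ is. At one value of the parameters $\HH$ is the group algebra of $\piorb(\X)$, and this controls the formal deformation studied in \cite{Et} and \cite{HKTY}. It does not control other values. In Example \ref{counterexample} we give a projective orbifold with trivial fundamental group and a Hecke algebra of exponential growth. Known results for arbitrary parameters concern special families. For instance, the Hecke algebra of a complex reflection group $W$ has rank $|W|$, as conjectured in \cite{BMR} and proved case by case (see \cite{Ts} and the references there), and the Hecke algebras of the elliptic orbifold curves have quadratic growth \cite{EOR}. Our main result answers the question for all Calabi-Yau orbifolds.

\begin{Theorem*}
Let $\X$ be a compact K\"ahler orbifold whose first Chern class is zero, or more generally is represented by a semipositive form. Let $2k$ be the rank of the virtually abelian group $\piorb(\X)$, and let $\HH$ be any Hecke algebra of $\X$ over any commutative ring $R$.
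\begin{enumerate}
\item If $\piorb(\X)$ is finite, then $\HH$ is spanned over $R$ by a finite subset of $\B$ which depends only on $\X$.
\item In general, for each finite subset of $\B$ there is a constant $C$, independent of $R$ and of the parameters, such that for all $m\geq 1$ the products of at most $m$ of its elements lie in an $R$-submodule of $\HH$ with at most $Cm^{2k}$ generators.
\end{enumerate}
\end{Theorem*}

The exponent $2k$ is attained by the group algebra. In that case the theorem is the orbifold form of the theorem of Cheeger and Gromoll \cite{CG}, due to Borzellino and Zhu \cite{BZ} (see also \cite{Ca}, and \cite{FGSW}, \cite{BF} for recent work on fundamental groups of singular Calabi-Yau spaces). The classical proof splits a line off the universal cover. A Hecke algebra has no covering space on which to argue, and so a different proof is needed.

We use only one property of $\HH$: the paths which lie outside a given submodule form an \emph{admissible set}, in a simple combinatorial sense. A shortest path in an admissible set turns out to be a geodesic, although it is constrained to avoid the singular locus. If $\HH$ were infinite, there would be admissible sets whose shortest paths are arbitrarily long. A maximum principle, applied first to a function of one point and then to a function of two, shows that the limiting directions of such paths are stable under parallel transport and that the curvature operator vanishes along them. Simons' holonomy theorem then produces a flat factor.

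Several ingredients have classical models. The use of upper barriers follows Eschenburg and Heintze \cite{EH}, and our two-point operator comes from coupling by parallel transport, as in \cite{Ke}. Brendle and Schoen \cite{BS} combined Bony's maximum principle with holonomy theory in their work on the Ricci flow. For an approach to the formal Hecke algebra through the Floer theory of cotangent fibres see \cite{HKTY}. We should also say what is not proved. Our bounds are not effective, we do not show that $\HH$ is flat, and we treat only orbifolds, not more singular pairs. Nor do we address the conjecture in \cite{McG} on the other microlocal functors.

In section \ref{hecke} we define Hecke algebras and admissible sets. In section \ref{shortest} we show that shortest paths are geodesics. In section \ref{maximum}, which is the heart of the paper, we bound their length when the Ricci curvature is nonnegative and the fundamental group is finite. In section \ref{growth} we deduce the theorem, and in section \ref{applications} we apply it to local systems, to plane sextics and to the KZ functor. The Appendix states the results from analysis and Riemannian geometry which we quote.

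\section{Hecke algebras and admissible sets.}
\label{hecke}

\subsection{}
Our orbifolds are connected and effective, of real dimension $N\geq 2$, and their singular locus has real codimension at least two. Real orbifolds will be needed for an induction. We write $X$ for the underlying space of $\X$ and $\Xo$ for the set of points with trivial isotropy, which is a connected manifold. A \emph{path} is a piecewise smooth path in $\Xo$. We compose paths from left to right, and use the same letter for a path and its homotopy class in $\Xo$.

Near a stratum of codimension two, $\X$ has a chart $\R^{N-2}\times\R^2$ with a cyclic group of order $n$ acting by rotations. A \emph{meridian of order $n$} is a loop which runs to such a stratum, turns once around it in $\Xo$ in either direction, and returns the same way. The group $\piorb(\X)$ is the quotient of $\B=\pi_1(\Xo,x)$ by the elements $T^n$, where $T$ is a meridian and $n$ is its order.

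\begin{definition}
Let $\X$ be a complex orbifold. For each irreducible divisor $D$ in its singular locus let $T_D\in\B$ be a positively oriented meridian, of order $n_D$. Let $R$ be a commutative ring, and for each $D$ let $P_D\in R[t]$ be a monic polynomial of degree $n_D$ whose constant term is a unit. The associated \emph{Hecke algebra} is the quotient $\HH$ of $R[\B]$ by the two-sided ideal generated by the elements $P_D(T_D)$.
\end{definition}

This is the definition of \cite[\S 3]{Et}, except that the parameters are not formal. The choice $P_D=t^{n_D}-1$ gives the group algebra of $\piorb(\X)$.

\subsection{}
The following notion makes sense for any orbifold.

\begin{definition}
A set $\Sa$ of homotopy classes of paths from $x$ to $x'$ is \emph{admissible} if the following holds for each path $p$ from $x$ to $x'$ and each meridian $T$ at $x$, of order $n$ say: if $T^jp\notin\Sa$ for $n$ consecutive integers $j$, then $T^jp\notin \Sa$ for all $j$.
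\end{definition}

\begin{lemma}
\label{admissible}
\begin{enumerate}
\item If $M$ is an $R$-submodule of a Hecke algebra $\HH$, then the set of elements of $\B$ whose image does not lie in $M$ is admissible.
\item Let $\Sa$ be admissible, let $U\subset X$ be open and connected, and let $a,b$ be paths such that $a$ ends and $b$ starts in $U$. Then the classes of paths $r$ in $U\cap\Xo$ with $arb\in\Sa$ form an admissible set for $U$. The set $\{p^{-1}:p\in\Sa\}$ is also admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Every meridian is conjugate to some $T_D^{\pm1}$. Since the extreme coefficients of $P_D$ are units, any $n_D$ consecutive powers of it span all of its powers. This gives (1). Part (2) holds because conjugates and inverses of meridians are meridians of the same order.
\end{proof}

\subsection{}
Now let $\X$ carry a complete Riemannian metric, with distance function $d$. Write $|p|$ for the length of a path, and for a nonempty admissible set put
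\[
\ell(\Sa)=\inf\{|p|: p\in\Sa\}.
\]
Since the singular locus has codimension at least two, $d(y,y')$ is the infimum of the lengths of paths from $y$ to $y'$ whenever $y,y'\in\Xo$.

A \emph{geodesic} is a curve in $X$ which lifts locally to a geodesic in a chart, so it may cross the singular locus. If it starts in $\Xo$, then it meets the singular locus only at isolated times. Indeed in normal coordinates the singular locus is a union of linear subspaces, so that a geodesic which is singular at a convergent sequence of distinct times is singular at all times. We call a geodesic \emph{stable} if it lies in $\Xo$ and none of its points is conjugate to its initial point. We call a pair of points $x,x'\in\Xo$ \emph{generic} if every geodesic from $x$ to $x'$ lies in $\Xo$ and has non-conjugate endpoints. Both notions are unchanged by reversing directions. A generic pair is joined by only finitely many geodesics of bounded length.

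\begin{lemma}
Almost every pair is generic.
\end{lemma}
\begin{proof}
The tangent vectors based at singular points have codimension at least two, so their orbits under the geodesic flow form a null set. The image of this set under $(x,v)\mapsto(x,\exp_xv)$ is null, and so is the set of critical values of this map.
\end{proof}

\section{Shortest paths in an admissible set.}
\label{shortest}

\subsection{}
The shortest path in a single homotopy class will usually bend at the singular locus. Admissibility is exactly what prevents this. We prove the next two statements together, by induction on $N$.

\begin{prop}
\label{geodesic}
Let $\X$ be a complete Riemannian orbifold of dimension $N$, and $\Sa$ a nonempty admissible set of paths from $x$ to $x'$. Then some geodesic of length $\ell(\Sa)$ is a uniform limit of paths in $\Sa$. If the pair $x,x'$ is generic, this geodesic is stable and belongs to $\Sa$.
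\end{prop}

\begin{lemma}
\label{flat}
Let $G\subset O(N)$ be a finite group containing no reflection in a hyperplane, and let $a,b\in\R^N$ have trivial stabilizer. Let $\Sa$ be a nonempty admissible set of paths in $\R^N/G$ from the image of $a$ to that of $b$. Then for every $\epsilon>0$ the set $\Sa$ contains a path of length at most $\max_{g\in G}|a-gb|+\epsilon$, lying in the ball of radius $\max(|a|,|b|)+\epsilon$ about the origin.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{flat}, given Proposition \ref{geodesic} in dimension $N-1$ if $N\geq3$]
We may assume that $G$ is nontrivial. By Lemma \ref{admissible}(2) we may move $a$ and $b$ slightly, and it is enough to show that $\Sa$ then contains a segment $[a,gb]$.

If $N=2$, then $G$ is a group of rotations, of order $n$ say, and a class of paths is determined by the angle $\theta+2\pi j/n$, $j\in\mathbb Z$, through which it turns. We may assume that none of these angles is $\pm\pi$. Then $n$ consecutive ones lie in $(-\pi,\pi)$. These classes are represented by segments, and one of them lies in $\Sa$.

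If $N\geq3$, radial projection identifies $\Sa$ with an admissible set for the orbifold $S^{N-1}/G$, and we may assume that its endpoints form a generic pair. It therefore contains a stable geodesic. This lifts to an arc of a great circle of length less than $\pi$, which is the radial projection of a segment $[a,gb]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geodesic}, given Lemma \ref{flat} in dimension $N$]
Put $\ell=\ell(\Sa)$, which we may assume to be positive. Choose $p_m\in\Sa$ with $|p_m|\to\ell$, parametrized by $[0,\ell]$ with constant speed. After passing to a subsequence they converge uniformly to a $1$-Lipschitz curve $\gamma$ in $X$. The definition of $\ell$ has the following consequence.

\medskip
\noindent $(*)$ \emph{If for each large $m$ the part of $p_m$ between times $s<t$ can be replaced by a path $r_m$ without leaving $\Sa$, then $\liminf |r_m|\geq t-s$.}
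\medskip

Near a time at which $\gamma$ lies in $\Xo$ we may take $r_m$ to be a segment in a convex ball. This gives $d(\gamma(s),\gamma(t))=t-s$, so $\gamma$ is a unit speed geodesic there.

Suppose next that $z=\gamma(t_0)$ is singular, and that $\gamma(t)\in\Xo$ for all $t$ slightly less than $t_0$. Take normal coordinates at $z$, so that the isotropy group $G$ acts linearly and the metric at $w$ differs from the Euclidean one by $O(|w|^2)$. For small $\delta>0$ the point $\gamma(t_0-\delta)$ lifts to $\delta u$, where $u$ is a fixed unit vector with trivial stabilizer. Let $w_\delta$ be a lift of $\gamma(t_0+\delta)$ which is as far as possible from $\delta u$ in the Euclidean metric. Note that $|w_\delta|\leq\delta$.

For large $m$, the part of $p_m$ between times $t_0\pm\delta$ lies within distance $3\delta$ of $z$. The paths in this ball which can replace it form a nonempty admissible set, by Lemma \ref{admissible}(2). Applying Lemma \ref{flat} and then $(*)$, we find
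\[
2\delta\leq(1+C\delta^2)\,|\delta u-w_\delta|,
\]
with $C$ independent of $\delta$. Hence
\[
|\delta u+w_\delta|^2=2\delta^2+2|w_\delta|^2-|\delta u-w_\delta|^2\leq 8C\delta^4,
\]
and so $w_\delta/\delta\to-u$ as $\delta\to0$. The vectors with trivial stabilizer form an open cone containing $-u$. Thus $\gamma(t_0+\delta)\in\Xo$ for all small $\delta>0$. It follows that $\gamma$ is a geodesic just after time $t_0$, and that it leaves $z$ in the direction $-u$. In other words $\gamma$ is a geodesic in a neighbourhood of $t_0$.

Let $[0,t_0]$ be the largest interval on which $\gamma$ is a geodesic. Then $t_0>0$, and $\gamma$ lies in $\Xo$ just before $t_0$, since its singular times in $[0,t_0]$ are isolated. By the two preceding cases $t_0=\ell$.

If the pair is generic, $\gamma$ lies in $\Xo$, so it is homotopic to $p_m$ for large $m$ and belongs to $\Sa$. It is shortest in its class, so has no interior conjugate point, and its endpoints are not conjugate.
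\end{proof}

\subsection{}
We record what this says about Hecke algebras.

\begin{cor}
\label{span}
Let $\X$ be a complex orbifold with a complete Riemannian metric, let $x,x'$ be a generic pair, and fix a path $c$ from $x$ to $x'$. For every path $p$ from $x$ to $x'$, the element $pc^{-1}$ of $\HH$ is an $R$-linear combination of the elements $\sigma c^{-1}$, where $\sigma$ runs over the stable geodesics from $x$ to $x'$ with $|\sigma|\leq|p|$.
\end{cor}
\begin{proof}
Let $M$ be the span of these elements. The set $\{r: rc^{-1}\notin M\}$ is admissible. If it contained $p$, then by Proposition \ref{geodesic} it would contain one of the $\sigma$.
\end{proof}

\begin{remark}
For $\X=\C^n/W$ this recovers the known fact that the Hecke algebra of a complex reflection group is spanned by $|W|$ elements. A uniform construction of bases in that case is mentioned in \cite{Ch}, and we claim no novelty for it.

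If $\Ric\geq0$, then the Jacobian of $\exp_x$ is at most $1$ up to the first conjugate point. The number of stable geodesics of length at most $r$ from $x$ to $y$ therefore has integral $O(r^N)$ over $y$. Choosing a suitable $y$ near $x$ for each $r$, we obtain the analogue of Milnor's theorem \cite{Mi}: finitely generated subalgebras of $\HH$ have polynomial growth of degree at most $N$. This does not need $\X$ to be compact. For a Ricci-flat metric, however, such volume estimates do not give finiteness.
\end{remark}

\section{A maximum principle.}
\label{maximum}

\subsection{}
This section is devoted to the following result.

\begin{Theorem}
\label{bounded}
Let $\X$ be a compact Riemannian orbifold with $\Ric\geq0$ and finite orbifold fundamental group. Then there is a constant $L$ such that $\ell(\Sa)\leq L$ for every nonempty admissible set $\Sa$.
\end{Theorem}

Fix $x\in\Xo$ such that the pair $x,y$ is generic for almost all $y$. Suppose that the theorem is false. By Lemma \ref{admissible}(2) we can move endpoints at bounded cost, so there are admissible sets $\Sa_m$ of loops at $x$ with
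\[
\ell(\Sa_m)=2\tau_m\to\infty .
\]
We always take $m$ to be large, and often drop it from the notation. For $y\in\Xo$ let
\[
\Phi_m(y)=\inf\Big\{\frac{|p|^2+|q|^2}{\tau}-2\tau \;:\; pq\in\Sa_m\Big\},
\]
where $p$ runs from $x$ to $y$ and $q$ from $y$ to $x$. Since $|p|+|q|\geq2\tau$ we have $\Phi_m\geq0$. Taking midpoints of nearly shortest loops shows that $\inf\Phi_m=0$. Inserting a detour at such a midpoint shows that $\Phi_m$ is bounded above, independently of $m$. In particular, pairs which nearly attain the infimum have $|p|,|q|\leq2\tau$. Replacing $p,q$ by $pb,b^{-1}q$ then increases the quantity in braces by at most $8|b|+2|b|^2/\tau$. Thus the $\Phi_m$ are $8$-Lipschitz.

We also need a function of two points. Let $\Omega$ be a connected, relatively compact open subset of $\Xo$. Choose $\lambda>0$ so small that the balls of radius $20\lambda$ centred in $\Omega$ are contained in $\Xo$ and are strongly convex, with the square of the distance smooth on pairs of their points. Put
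\[
\mathcal U=\{(y,y'): y\in\Omega,\ d(y,y')<2\lambda\},
\]
and for $(y,y')\in\mathcal U$ let $[y,y']$ be the segment from $y$ to $y'$. Define
\[
\Psi_m(y,y')=\inf\Big\{\frac{|p|^2+|q|^2}{\tau}-2\tau\;:\; p\,[y,y']\,q\in\Sa_m\Big\}.
\]
These functions are again uniformly bounded above, and nearly optimal pairs have $|p|,|q|\leq2\tau$. Since now $|p|+|q|\geq2\tau-d(y,y')$, we have
\begin{equation}
\label{lower}
\Psi_m(y,y')+2d(y,y')\geq0 .
\end{equation}

Let $P$ denote parallel transport along $[y,y']$. For an orthonormal basis $e_1,\dots,e_N$ at $y$ put $Z_i=(e_i,Pe_i)$, and define a degenerate elliptic operator on $\mathcal U$ by
\[
\LL f=\sum_{i=1}^N\nabla^2f(Z_i,Z_i),
\]
the Hessian being that of the product metric. This does not depend on the basis. On a function of the form $f(y)+f'(y')$ it takes the value $\Delta f(y)+\Delta f'(y')$.

\subsection{}
An \emph{upper barrier} for a function at a point is a smooth function which is greater than or equal to it near that point, with equality at the point.

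\begin{lemma}
\label{barriers}
The functions $\Phi_m$ and $\Psi_m$ are locally semiconcave, with constants independent of $m$. At almost every point, $\Phi_m$ has an upper barrier $h$ with $\Delta h\leq4N/\tau_m$, and $\Psi_m$ has an upper barrier $h$ with $\LL h\leq4N/\tau_m$.
\end{lemma}
\begin{proof}
We treat $\Psi_m$. The proof for $\Phi_m$ is the same with $y'=y$, since each point of $\Xo$ lies in some $\Omega$.

Let $p,q$ be a nearly optimal pair at $(y,y')$. Parametrize $p$ by $[0,\tau]$ with constant speed, which is at most $2$, and put $z=p(\tau-\lambda)$. For $y_1$ within distance $2\lambda$ of $y$, let $p_1$ follow $p$ as far as $z$ and then the segment $[z,y_1]$. By the Cauchy-Schwarz inequality
\[
\frac{|p_1|^2}{\tau}\leq\frac{(\tau-\lambda)|p|^2}{\tau^2}+\frac{d(z,y_1)^2}{\lambda},
\]
and at $y_1=y$ the right-hand side is at most $|p|^2/\tau$. We modify $q$ in the same way. All the changes take place in one convex ball, so the class of the resulting loop is unaltered. Thus $\Psi_m$ is locally an infimum of smooth functions whose Hessians are bounded independently of $m$. This is the first assertion.

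Now suppose that the pairs $x,y$ and $x,y'$ are both generic. If $p[y,y']q\in\Sa$, then the set $\{r: r[y,y']q\in\Sa\}$ is admissible and contains $p$. By Proposition \ref{geodesic} we may therefore replace $p$ by a stable geodesic which is no longer. Keeping the new $p$ fixed, we may do the same for $q$. There are finitely many geodesics of bounded length, so the infimum is attained by two stable geodesics.

As $y$ and $y'$ move slightly, these geodesics deform smoothly within $\Xo$. Let $\rho$ and $\rho'$ be their lengths, as functions of the moving endpoints. Then $h=(\rho^2+\rho'^2)/\tau-2\tau$ is an upper barrier. Since $\Ric\geq0$ and there are no conjugate points, Laplacian comparison gives $\Delta\rho^2\leq2N$ and $\Delta\rho'^2\leq2N$.
\end{proof}

The singular locus has an $\epsilon$-neighbourhood of volume $O(\epsilon^2)$. Hence there are Lipschitz functions $0\leq\chi_\epsilon\leq1$, compactly supported in $\Xo$, with
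\begin{equation}
\label{cutoff}
\chi_\epsilon\to1\ \text{pointwise},\qquad \int|\nabla\chi_\epsilon|\to0\qquad(\epsilon\to0).
\end{equation}

\begin{lemma}
\label{onepoint}
The functions $\Phi_m$ tend uniformly to zero.
\end{lemma}
\begin{proof}
The distributional Laplacian of a semiconcave function is a measure whose singular part is nonpositive. So Lemma \ref{barriers} gives $\Delta\Phi_m\leq4N/\tau_m$ as distributions on $\Xo$. Let $K$ be an upper bound for all the $\Phi_m$. Pairing the inequality with $\chi_\epsilon(K-\Phi_m)$ and using (\ref{cutoff}), we obtain
\[
\int_{\Xo}|\nabla\Phi_m|^2\leq\frac{4NK\,\mathrm{vol}(X)}{\tau_m}.
\]
The $\Phi_m$ are uniformly bounded and uniformly Lipschitz, so every subsequence has a uniformly convergent subsequence. The limit is constant by the last estimate, and its infimum is zero.
\end{proof}

\subsection{}
By Lemma \ref{barriers} and the uniform bounds, we may pass to a subsequence along which $\Psi_m$ converges locally uniformly on $\mathcal U$, to a function $\Psi$. By (\ref{lower}) we have $\Psi+2d\geq0$. Let
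\[
\Lambda=\{(y,y')\in\mathcal U: y\neq y',\ \Psi(y,y')+2d(y,y')=0\}.
\]

\begin{lemma}
\label{twopoint}
\begin{enumerate}
\item If $\phi$ is smooth and $\Psi-\phi$ has a local minimum at $w\in\mathcal U$, then $\LL\phi(w)\leq0$.
\item For every $y\in\Omega$ there is a point $y'$ with $(y,y')\in\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose first that $\Psi_m-\phi$ has a local minimum at $w$. Changing $\phi$ by a term of fourth order, we may assume that it is strict. By Jensen's lemma (\S\ref{jensen}), there are arbitrarily small functions $l$, linear in local coordinates, such that $\Psi_m-\phi-l$ has a local minimum at a point arbitrarily near $w$ where the barrier $h$ of Lemma \ref{barriers} exists. There $h-\phi-l$ also has a local minimum, so $\LL(\phi+l)\leq\LL h\leq4N/\tau_m$. It follows that $\LL\phi(w)\leq4N/\tau_m$. Finally, a strict local minimum of $\Psi-\phi$ is a limit of local minima of $\Psi_m-\phi$.

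(2) By Lemma \ref{onepoint} there are paths $p_m,q_m$, meeting at $y$, with $p_mq_m\in\Sa_m$ and
\[
\epsilon_m=(|p_m|^2+|q_m|^2)/\tau_m-2\tau_m\to0 .
\]
As $|p_m|+|q_m|\geq2\tau_m$, this forces $|q_m|/\tau_m\to1$. Let $y'_m$ be the point of $q_m$ at arc length $\lambda$ from $y$. The part of $q_m$ before it is homotopic to $[y,y_m']$, so
\[
\Psi_m(y,y'_m)\leq\epsilon_m-\frac{2\lambda|q_m|}{\tau_m}+\frac{\lambda^2}{\tau_m}.
\]
A limit point $y'$ of the $y'_m$ thus satisfies $d(y,y')\leq\lambda$ and $\Psi(y,y')\leq-2\lambda$. By (\ref{lower}) both inequalities are equalities.
\end{proof}

Write $\Rm$ for the curvature tensor, and call a tangent vector $v$ \emph{flat} if $\Rm(\cdot,v)v=0$.

\begin{prop}
\label{parallel}
If $(y,y')\in\Lambda$, then every parallel translate of $\exp_y^{-1}(y')$ along a path in $\Omega$ is flat.
\end{prop}
\begin{proof}
\emph{Step 1.} We compute $\LL d$ away from the diagonal. Let $\sigma\colon[0,1]\to\Xo$ be the segment $[y,y']$ and $I$ its index form. Let $E_i$ be the parallel field along $\sigma$ extending $e_i$, and $J_i$ the Jacobi field with the same boundary values. The first variation formula gives $Z_i(d)=0$. The second variation formula and the index lemma then give
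\begin{equation}
\label{Ld}
d\cdot\LL d=\sum_iI(J_i,J_i)\leq\sum_iI(E_i,E_i)=-\int_0^1\Ric(\dot\sigma,\dot\sigma)\leq0,
\end{equation}
with equality in the first inequality only if $J_i=E_i$ for all $i$.

At a point of $\Lambda$ the function $\Psi+2d$ has a minimum, so $\LL d\geq0$ by Lemma \ref{twopoint}(1). Thus for $(y,y')\in\Lambda$ every parallel field along $\sigma$ is a Jacobi field. In particular $\dot\sigma(0)=\exp_y^{-1}(y')$ is flat.

\emph{Step 2.} Work in local coordinates on the complement of the diagonal, where $\Lambda$ is closed. Let $D$ be a closed Euclidean ball, with centre $a$, which meets $\Lambda$ in a single point $w$ of its boundary. We claim that each $Z_i(w)$ is orthogonal to $w-a$.

If not, then for large $K$ the function
\[
h(u)=e^{-K|u-a|^2}-e^{-K|w-a|^2}
\]
satisfies $\LL h>0$ on a small closed ball $Q$ about $w$. Now $\Psi+2d$ is positive on the compact set $\partial Q\cap D$, while $h$ is negative outside $D$. So for small $\epsilon>0$ the function $\Psi+2d-\epsilon h$ is positive on $\partial Q$. It vanishes at $w$, and hence has a minimum in the interior of $Q$. At that point Lemma \ref{twopoint}(1) and (\ref{Ld}) give $\epsilon\LL h\leq2\LL d\leq0$, which is a contradiction.

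\emph{Step 3.} Let $\xi$ be a vector field on $\Omega$, and put $Z_\xi=(\xi(y),P\xi(y))$. By Step 2 and Bony's theorem (\S\ref{jensen}), an integral curve $(y(s),y'(s))$ of $Z_\xi$ which starts in $\Lambda$ remains in $\Lambda$. The distance $d(y(s),y'(s))$ is constant, so the curve exists for as long as $y(s)$ stays in $\Omega$.

The variation field of the segments $[y(s),y'(s)]$ is the Jacobi field $J$ with boundary values $\xi$ and $P\xi$. By Step 1 it is parallel. The covariant derivative of $\exp_{y(s)}^{-1}(y'(s))$ along the curve $y(s)$ is $J'(0)$, and so it vanishes. Thus the set of vectors $\exp_y^{-1}(y')$, for $(y,y')\in\Lambda$, is stable under parallel transport along integral curves of vector fields. Any piecewise smooth regular path in $\Omega$ is a concatenation of such curves, and Step 1 completes the proof.
\end{proof}

\subsection{}
We can now reach a contradiction.

\begin{proof}[Proof of Theorem \ref{bounded}]
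Let $\Omega$ run through an exhaustion of $\Xo$ by sets containing $x$. For each of them, Lemma \ref{twopoint}(2) and Proposition \ref{parallel} give a unit vector at $x$ whose parallel translates within $\Omega$ are flat. A limit point of these vectors is a unit vector $v$ whose parallel translates along all paths in $\Xo$ are flat.

Let $K$ be the restricted holonomy group of $\Xo$ at $x$. As recalled in \S\ref{simons}, we have
\[
T_x\Xo=V_0\oplus V_1\oplus\dots\oplus V_s,\qquad K=K_1\times\dots\times K_s,
\]
where $K_i$ acts irreducibly on $V_i$ and trivially on the other summands. Write $v=\sum v_i$ and fix $i\geq1$. By the Ambrose-Singer theorem, the curvature tensor at some point, transported to $x$ along some path, has a nonzero component $\Rm_i$ on $V_i$. Our choice of $v$ gives
\[
\Rm_i(\cdot,gv_i)gv_i=0\qquad(g\in K_i).
\]
Suppose that $v_i\neq0$. If $K_i$ is transitive on the unit sphere of $V_i$, then all sectional curvatures of $\Rm_i$ vanish, which is impossible. If it is not, then by Simons' theorem (\S\ref{simons}) the Ricci tensor of $\Rm_i$ is a nonzero multiple of the metric. This is also impossible, since it vanishes on $v_i$. Hence $v\in V_0$, and $V_0\neq0$.

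The space $V_0$ defines a parallel subbundle of $T\Xo$ on which the connection is flat. If $T$ is a meridian of order $n$, then $T^n$ is freely homotopic to a loop which lifts to an arbitrarily small circle in a chart. Its holonomy on $V_0$ is therefore trivial. Let $\hat X^\circ\to\Xo$ be the covering with group $\piorb(\X)$, which is finite by hypothesis. The fundamental group of $\hat X^\circ$ is generated by the loops $T^n$, so $\hat X^\circ$ carries a parallel $1$-form $\omega$ of unit length. The periods of $\omega$ vanish, because these generators are freely homotopic to arbitrarily short loops. So $\omega=df$, where $f$ is harmonic and Lipschitz. The function $f$ is bounded, since $\hat X^\circ$ is the complement of a set of codimension at least two in a compact orbifold. Pulling back the functions (\ref{cutoff}), we find
\[
\int\chi_\epsilon|df|^2=-\int f\,\langle df,d\chi_\epsilon\rangle\longrightarrow0,
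\]
which is absurd.
\end{proof}

\section{Finiteness and growth.}
\label{growth}

\subsection{}
Let $\X$ be as in the theorem of the introduction. By Yau's theorem, in its orbifold form \cite[Theorem 4.3]{CC}, it has a K\"ahler metric with $\Ric\geq0$. Part (1) of the theorem is therefore a consequence of the following.

\begin{Theorem}
\label{finite}
Let $\X$ be a compact complex orbifold with finite orbifold fundamental group, which admits a Riemannian metric with $\Ric\geq0$. Then there is a finite subset of $\B$ which spans every Hecke algebra of $\X$.
\end{Theorem}
\begin{proof}
Choose a generic pair $x,x'$ and a path $c$ from $x$ to $x'$, and let $L$ be as in Theorem \ref{bounded}. Let $M\subset\HH$ be the span of the finitely many elements $\sigma c^{-1}$, where $\sigma$ is a stable geodesic from $x$ to $x'$ of length at most $L$. If $M\neq\HH$, then the admissible set $\{p:pc^{-1}\notin M\}$ is nonempty. By Theorem \ref{bounded} and Proposition \ref{geodesic} it contains one of the $\sigma$, which is a contradiction.
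\end{proof}

\subsection{}
We turn to part (2). By the splitting theorem (\S\ref{splitting}), the universal cover of $\X$ is the product of a Euclidean space and a compact simply connected orbifold $Y$. The orbifold $Y$ has no nonzero parallel vector field, so the Euclidean factor is spanned by the parallel vector fields and is preserved by the complex structure. Thus the universal cover is $\C^k\times Y$, and there is an exact sequence
\[
1\to G\to\piorb(\X)\to\Gamma\to1,
\]
where $G$ is the finite group of elements acting trivially on $\C^k$ and $\Gamma$ is a crystallographic group of holomorphic isometries. We may assume that $k>0$.

Let $f$ be the projection from $X$ to the flat orbifold $Z=\C^k/\Gamma$, and put $X'=\Xo\cap f^{-1}(Z^\circ)$. Then $X'\to Z^\circ$ is a fibre bundle, whose fibre is the connected manifold $F^\circ$, where $F=Y/G$. The complement of $X'$ in $\Xo$ is a proper analytic subset, so $\pi_1(X')$ maps onto $\B$. We choose the base point $x\in X'$ so that $z=f(x)$ belongs to a generic pair $z,z'$.

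For $\beta\in\pi_1(Z^\circ,z)$ let $\HH_\beta\subset\HH$ be the span of the images of the elements of $\pi_1(X',x)$ which lie over $\beta$. If $\tilde\beta$ is one such element, then $\HH_\beta=\HH_1\tilde\beta$.

\begin{lemma}
\label{base}
\begin{enumerate}
\item Each $\HH_\beta$ is generated over $R$ by a number of elements which is bounded in terms of $\X$.
\item For any $R$-submodule $M\subset\HH$, the set $\{\beta:\HH_\beta\not\subset M\}$ is admissible for $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $\HH_1$ is spanned by the image of $\pi_1(F^\circ)$. A meridian of $F$ is a meridian of $\X$ of the same order, so $\HH_1$ is a quotient of a Hecke algebra of $F$. Either $F$ is a point, or it satisfies the hypotheses of Theorem \ref{finite}, with fundamental group $G$. This proves (1).

Let $t$ be a positively oriented meridian of $Z$, of order $e$. It turns around the image of a point $b\in\C^k$ whose stabilizer $\Gamma_b$ is cyclic of order $e$. For general $y\in Y$, the isotropy group of $\X$ at $(b,y)$ consists of the elements lying over $\Gamma_b$ which act trivially on $Y$. It meets $G$ trivially, so it is cyclic, of some order $n$ dividing $e$. Turning through the angle $2\pi/n$ about $b$, with $y$ fixed, gives an element $T\in\pi_1(X',x)$ lying over $t^{e/n}$. If $n>1$ it is a meridian of $\X$ of order $n$, and if $n=1$ it is trivial in $\B$. In either case it satisfies in $\HH$ a monic relation of degree $n$ whose constant term is a unit. Multiplying this relation by the elements over $t^j\beta$, we obtain
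\[
\HH_{t^{j+e}\beta}\subset\sum_{i=0}^{n-1}\HH_{t^{j+ie/n}\beta},\qquad
\HH_{t^{j}\beta}\subset\sum_{i=1}^{n}\HH_{t^{j+ie/n}\beta}.
\]
So if $\HH_{t^j\beta}\subset M$ for $e$ consecutive values of $j$, then this holds for all $j$.
\end{proof}

\begin{proof}[Proof of part (2) of the theorem]
Fix a path $c$ in $Z^\circ$ from $z$ to $z'$. Let $M_r$ be the sum of the modules $\HH_{\sigma c^{-1}}$, where $\sigma$ runs over the geodesics from $z$ to $z'$ of length at most $r$. These geodesics correspond to the points of a $\Gamma$-orbit in a ball of radius $r$ in $\C^k$. By Lemma \ref{base}(1), the module $M_r$ is therefore generated by $O(r^{2k})$ elements.

By Lemma \ref{base}(2), the set of paths $p$ with $\HH_{pc^{-1}}\not\subset M_r$ is admissible. It contains no geodesic of length at most $r$, so by Proposition \ref{geodesic} it contains no path of length at most $r$.

Given a finite subset of $\B$, represent its elements by loops in $X'$, and let $L_0$ bound the lengths of their images in $Z$. A product of at most $m$ of them lies in some $\HH_\beta$ with $|\beta|\leq mL_0$, and hence in $M_r$ for $r=mL_0+|c|$.
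\end{proof}

\subsection{}
Some hypothesis on the curvature is necessary, even for part (1).

\begin{example}
\label{counterexample}
Choose five fibres of the projection $\PP^1\times\PP^1\to\PP^1$. In each of them blow up a point, and then the node of the resulting fibre. We obtain a smooth surface $X$ with five fibres of the form $D_i+2E_i+D_i'$, where $D_i$ and $D_i'$ are disjoint. Let $\X$ be the orbifold with isotropy of order $3$ along each $D_i$ and $D_i'$.

The complement of the five fibres is a $\PP^1$-bundle, so its fundamental group is generated by loops $\gamma_1,\dots,\gamma_5$ with product $1$. A loop around $D_i$ or $D'_i$ is conjugate to $\gamma_i$, and a loop around $E_i$ is conjugate to $\gamma_i^2$. Hence
\[
\B=\langle\gamma_1,\dots,\gamma_5\mid\gamma_i^2=1,\ \gamma_1\cdots\gamma_5=1\rangle ,
\]
which is a cocompact Fuchsian group. Imposing the relations $\gamma_i^3=1$ shows that $\piorb(\X)$ is trivial. On the other hand, if every $P_D$ is taken to be $(t^2-1)(t-1)$, then $\HH=R[\B]$, and this has exponential growth.

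As fibres of $\X$, the five special fibres have components of multiplicity $3,2,3$. The fundamental group sees the greatest common divisor of these numbers, while the Hecke algebra sees their minimum. The same distinction appears in Campana's theory of orbifold bases.
\end{example}

\section{Local systems and the KZ functor.}
\label{applications}

\subsection{}
In this section $\X$ is a compact K\"ahler orbifold with finite orbifold fundamental group, whose first Chern class is represented by a semipositive form. We let $C(\X)$ be the size of a spanning set given by Theorem \ref{finite}.

\begin{cor}
\label{localsystems}
Fix monic polynomials $P_D\in\C[t]$ of degree $n_D$ with nonzero constant terms. Up to isomorphism there are finitely many irreducible local systems $\mathcal E$ on $\Xo$ whose monodromy around each $D$ is annihilated by $P_D$, and
\[
\sum_{\mathcal E}(\operatorname{rank}\mathcal E)^2\leq C(\X).
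\]
If the roots of the $P_D$ are algebraic units, then each $\mathcal E$ is defined over the ring $\overline{\mathbb Z}$ of algebraic integers.
\end{cor}
\begin{proof}
These local systems are the simple modules over an algebra of dimension at most $C(\X)$, which gives the first assertion. For the second, let $\HH$ be the Hecke algebra over $\overline{\mathbb Z}$. Each simple module over $\HH\otimes\C$ is defined over $\overline{\mathbb Q}$, and a nonzero vector in such a form generates an $\HH$-submodule which is finitely generated and torsion-free over $\overline{\mathbb Z}$. Since $\overline{\mathbb Z}$ is a B\'ezout domain, this submodule is free, and so it is an invariant lattice.
\end{proof}

\begin{example}
Let $S\subset\PP^2$ be a reduced sextic curve with only simple singularities. The double cover of $\PP^2$ branched along $S$ is a K3 surface with Du Val singularities. Its quotient by the covering involution is an orbifold $\X$ with $\Xo=\PP^2\setminus S$, isotropy of order $2$ along $S$, and $c_1(\X)=0$. Here $k\neq1$, since a compact simply connected orbifold curve is not flat. If $k=2$, then the double cover is a quotient of a complex torus by a finite group, as happens for the sextic with nine cusps.

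For every other such sextic, imposing any quadratic relations on the meridians makes the group algebra of $\pi_1(\PP^2\setminus S)$ finite dimensional. Its dimension is bounded independently of the relations.
\end{example}

\subsection{}
Finally we return to Cherednik algebras. Let $Y$ be a smooth projective variety with finite fundamental group, whose first Chern class is represented by a semipositive form. For example $Y$ may be a K3 surface or a simply connected Calabi-Yau manifold. Let $G$ be a finite group of automorphisms of $Y$, and let $\X=[Y/G]$. Write $H_c(Y,G)$ for the sheaf of Cherednik algebras of \cite{Et}, with $t=1$ and no twisting, and $\mathcal O_c(Y,G)$ for the category of its modules which are coherent over $\mathcal O_Y$.

Away from the union $D$ of the reflection hypersurfaces, such a module is a $G$-equivariant vector bundle with flat connection. Its monodromy satisfies Hecke relations whose coefficients depend on $c$ (see \cite[Theorem 5.13]{GGOR} and \cite[\S3]{Et}). This gives the functor $\KZ$ from $\mathcal O_c(Y,G)$ to modules over a Hecke algebra $\HH$ of $\X$, and by Theorem \ref{finite} this algebra is finite dimensional for every $c$.

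\begin{cor}
For every $c$, the category $\mathcal O_c(Y,G)$ has finitely many simple objects with full support. The sum of the squares of their generic ranks is at most $C(\X)$.
\end{cor}
\begin{proof}
Let $M$ be such an object. Its sections supported on $D$ form a proper submodule, so $M$ embeds in its localization $M(*D)$. Every nonzero submodule of $M(*D)$ meets $M$, and hence contains it. Thus $M$ is the unique simple submodule of $M(*D)$, and the equivariant connection $M(*D)$ is irreducible.

The formula for the Dunkl operators shows that vector fields tangent to all the reflection hypersurfaces are sections of $H_c(Y,G)$, so they preserve $M$. The connection therefore has regular singularities. By Deligne's Riemann-Hilbert correspondence \cite{De}, the module $\KZ(M)$ is simple and determines $M(*D)$, and so it determines $M$. Its dimension is the generic rank of $M$, and Corollary \ref{localsystems} applies.
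\end{proof}

\section{Appendix}

\subsection{Semiconcave functions and invariant sets}
\label{jensen}
A function on an open subset of $\R^n$ is \emph{semiconcave} if it becomes concave on subtracting a multiple of $|u|^2$. On a manifold we ask for this in local coordinates. Jensen's lemma \cite[Lemma A.3]{CIL} is the following statement. If a semiconcave function $f$ has a strict local minimum at $w$, then for every $\epsilon>0$ there is a set of positive measure, within distance $\epsilon$ of $w$, at each point of which $f-l$ has a local minimum for some linear function $l$ of norm at most $\epsilon$.

Let $\Lambda$ be a relatively closed subset of an open set in $\R^n$, and $Z$ a Lipschitz vector field on that open set. Suppose that whenever a closed ball with centre $a$ meets $\Lambda$ in a single point $w$ of its boundary, $Z(w)$ is orthogonal to $w-a$. Bony's theorem \cite[Th\'eor\`eme 2.1]{Bo} says that every integral curve of $Z$ which meets $\Lambda$ is contained in $\Lambda$.

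\subsection{Holonomy}
\label{simons}
The following facts do not require completeness. The tangent space of a Riemannian manifold splits orthogonally as $V_0\oplus\dots\oplus V_s$, and the restricted holonomy group splits as a product of compact connected groups $K_i\subset SO(V_i)$, $1\leq i\leq s$, each irreducible on $V_i$ and trivial on the other summands \cite[Chapter IV, Theorem 5.4]{KN}. The curvature tensor at any point, transported to the base point, is a direct sum of algebraic curvature tensors on the $V_i$ with values in the Lie algebras of the $K_i$. By the Ambrose-Singer theorem these values span the Lie algebras.

\begin{Theorem}[Simons \cite{Si}; see also \cite{Ol}]
Let $K\subset SO(V)$ be a compact connected group which acts irreducibly on $V$ and is not transitive on the unit sphere. Let $\Rm$ be a nonzero algebraic curvature tensor on $V$ with values in the Lie algebra of $K$. Then $\Rm$ is $K$-invariant.
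\end{Theorem}

By Cartan's construction, $\Rm$ is then the curvature tensor of an irreducible symmetric space. Its Ricci tensor is therefore a nonzero multiple of the metric.

\subsection{The splitting theorem}
\label{splitting}
The theorem of Borzellino and Zhu \cite{BZ} states that the universal cover of a compact Riemannian orbifold with $\Ric\geq0$ is isometric to $\R^l\times Y$ with $Y$ compact. The orbifold fundamental group preserves this splitting, and acts on $\R^l$ with finite kernel and with discrete cocompact image.

\end{document}
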